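\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title[Disjoint exterior data in an unknown medium]{On the anisotropic fractional Calder\'on problem with disjoint exterior data in an unknown medium}
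\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exterior Dirichlet-to-Neumann map of $(-\nabla\cdot a\nabla)^s+q$ on $\R^n$, $n\geq2$, with inputs in one open set and observations in a disjoint one, determines the smooth anisotropic coefficient $a$ in the whole space, the domain and the potential, up to the natural gauge. The coefficient is known only on the two measurement sets and is Euclidean outside of an unknown compact set. There is no condition on the geodesics, the shape of the domain or the position of the two sets. The usual reduction to a wave equation is not enough here, since disjoint wave data in general do not determine a manifold. We show instead that the data determine a non-commuting pair of operators, which we use to move the measurement sets through the unknown medium. On closed manifolds, uniqueness can fail only if the domain is adapted to an equidistant decomposition without one-point leaves, and in this case it does sometimes fail.
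\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the anisotropic fractional Calder\'on problem when very little is known in advance. Exterior data are prescribed in an open set $W$, the response is recorded in a disjoint open set $W'$, and the medium is given only on these two sets. In particular, it is unknown between them and outside of the domain in which the equation is posed. We prove that in $\R^n$ such measurements determine the principal part of the operator everywhere, together with the domain and the potential.

Our point of departure is the article \cite{BR26}. It proves stability estimates for coefficients which are Euclidean in the whole exterior of the domain, and suggests that it should be enough for them to be Euclidean outside of a compact set. The uniqueness theorem of \cite{FGKRSU25} allows for disjoint measurement sets, but also requires a known, connected exterior. The theorem of \cite{FKU26} on closed manifolds does without such knowledge, but uses a single measurement set. Each of these hypotheses gives access to the heat kernel on a set of the form $O\times O$. Without them the heat kernel is seen only on $W\times W'$, which in general does not determine the geometry \cite{Y26}. A different mechanism is therefore needed.

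\subsection{Set-up}

Let $n\geq2$ and $s\in(0,1)$. Let $a\in C^\infty(\R^n,\R^{n\times n}_{\mathrm{sym}})$ be uniformly elliptic, let $\Omega\subset\R^n$ be open and bounded and let $q\in L^\infty(\Omega)$. Given open sets $W,W'\subset\R^n\setminus\overline\Omega$ and $f\in C_c^\infty(W)$, one solves
\begin{equation}\label{eq:model}
\begin{cases}
\big((-\nabla\cdot a\nabla)^s+q\big)u=0&\text{in }\Omega,\\
u=f&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
and measures $(-\nabla\cdot a\nabla)^su$ on $W'$.

We treat this operator and the Laplace--Beltrami operator at the same time. A \emph{weighted manifold} $(M,g,\mu)$ is a smooth, connected, complete Riemannian manifold without boundary, together with a smooth positive density $\mu$. It carries the non-negative self-adjoint operator $L=-\dv_\mu\nabla_g$ on $L^2(M,\mu)$. The Riemannian volume gives $L=-\Delta_g$, while $(\R^n,a^{-1},dx)$ gives $L=-\nabla\cdot a\nabla$.

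A \emph{medium} $(M,g,\mu,\Omega,q)$ consists of a weighted manifold of dimension $n\geq2$, an open set $\Omega\subset M$ and a potential $q$ on $\Omega$. Its partial Dirichlet-to-Neumann map is
\begin{equation}\label{eq:DN}
\Lambda_s:C_c^\infty(W)\to\mathcal D'(W'),\qquad f\mapsto (L^su^f)|_{W'},
\end{equation}
where $u^f$ solves \eqref{eq:model} with $L$ and $M$ in place of $-\nabla\cdot a\nabla$ and $\R^n$. Two media containing the same sets $W,W'$ are called \emph{equivalent} if there is a diffeomorphism $\Phi:M_1\to M_2$ with
\[
\Phi^*g_2=g_1,\quad \Phi^*\mu_2=\mu_1,\quad \Phi(\Omega_1)=\Omega_2,\quad q_1=q_2\circ\Phi,\quad \Phi|_{W\cup W'}=\Id .
\]
Equivalent media have the same Dirichlet-to-Neumann map. The inverse problem asks for the converse.

\subsection{Main results}

We compare two media $(M_j,g_j,\mu_j,\Omega_j,q_j)$, $j\in\{1,2\}$, with Dirichlet-to-Neumann maps $\Lambda_s^j$, under the following conditions.

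\medskip
\textbf{Assumption (A1):} The set $\Omega_j$ is non-empty, relatively compact and equal to the interior of its closure. The potential $q_j\in L^\infty(\Omega_j)$ is real-valued, and zero is not a Dirichlet eigenvalue of $L_j^s+q_j$ in $\Omega_j$.

The eigenvalue condition makes the direct problem well-posed and holds if $q_j\geq0$. Neither $\Omega_j$ nor its complement has to be connected, and no boundary regularity is required.

\medskip
\textbf{Assumption (A2):} The sets $W$ and $W'$ are non-empty and disjoint. Both are open subsets of $M_j\setminus\overline{\Omega_j}$ for $j\in\{1,2\}$, and $g_1=g_2$, $\mu_1=\mu_2$ on $W\cup W'$.

The two sets may be arbitrarily small and far apart. Overlapping sets are covered as well: one passes to disjoint subsets and uses that an isometry is determined by its restriction to an open set.

\medskip
\textbf{Assumption (A3):} Both manifolds are \emph{Euclidean at infinity}: the complement of some compact subset of $M_j$ is isomorphic, as a weighted manifold, to $\{x\in\R^n:|x|>R_0\}$ for some $R_0>0$.

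The compact sets and their topology are unknown, and $W,W'$ may lie inside of them.

\medskip
\textbf{Assumption (A3'):} Both manifolds are closed.

\medskip
Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $s\in(0,1)$, and let two media satisfy (A1), (A2) and (A3). If $\Lambda_s^1=\Lambda_s^2$, then the media are equivalent.
\end{thm}

For the problem \eqref{eq:model} it takes the following form.

\begin{cor}\label{cor:Rn}
Let $a_1,a_2\in C^\infty(\R^n,\R^{n\times n}_{\mathrm{sym}})$ be positive definite and equal to $\Id$ outside of a compact set. Let $\Omega_j,q_j$ satisfy (A1), let $W,W'\subset\R^n\setminus(\overline{\Omega_1}\cup\overline{\Omega_2})$ be disjoint non-empty open sets, and assume that $a_1=a_2$ on $W\cup W'$. If $\Lambda_s^1=\Lambda_s^2$, then there is a diffeomorphism $\Phi$ of $\R^n$ with $\det D\Phi=1$ and $\Phi|_{W\cup W'}=\Id$ such that
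\[
a_2=\Phi_*a_1:=(D\Phi\,a_1\,D\Phi^T)\circ\Phi^{-1},\qquad \Omega_2=\Phi(\Omega_1),\qquad q_2\circ\Phi=q_1 .
\]
If $a_1$ and $a_2$ are isotropic, then $a_1=a_2$ in $\R^n$, $\Omega_1=\Omega_2$ and $q_1=q_2$.
\end{cor}

By compactness, this yields conditional stability for anisotropic coefficients with an unknown exterior.

\begin{cor}\label{cor:stab}
Fix $\Omega,W,W'$ as in Corollary \ref{cor:Rn} and let $q=0$. Let $\mathcal C$ be a family of coefficients which equal $\Id$ outside of a fixed ball, agree with each other on $W\cup W'$, have a common ellipticity constant and are bounded in $C^k$ for every $k$. Then there is a function $\omega$ with $\omega(t)\to0$ as $t\to0$ such that for all $a_1,a_2\in\mathcal C$
\[
\inf_\Phi\|a_2-\Phi_*a_1\|_{L^\infty(\R^n)}\leq\omega\big(\|\Lambda_s^1-\Lambda_s^2\|_{\widetilde H^s(W)\to H^{-s}(W')}\big).
\]
The infimum is taken over volume preserving diffeomorphisms with $\Phi|_{W\cup W'}=\Id$ and $\Phi(\Omega)=\Omega$.
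\end{cor}

In contrast to the estimates of \cite{BR26}, the modulus $\omega$ is not explicit. Our argument does not provide a rate.

On closed manifolds there is an obstruction. An \emph{equidistant decomposition} of $M$ is a partition into closed sets, called leaves, such that the distance function from any leaf is constant on every leaf. The orbits of a compact group of isometries are an example.

\begin{thm}\label{thm:closed}
Let $n\geq2$ and $s\in(0,1)$, let two media satisfy (A1), (A2) and (A3'), and assume that $\Lambda_s^1=\Lambda_s^2$. Then the media are equivalent, unless $M_1$ has an equidistant decomposition in which no leaf is a single point and for which $\overline{\Omega_1}$ is a union of leaves.

In particular, the media are equivalent if $d(\cdot,M_1\setminus\Omega_1)$ attains its maximum at exactly one point, for instance if $\Omega_1$ is a small geodesic ball.
\end{thm}

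The exceptional case cannot be omitted.

\begin{prop}\label{prop:example}
For every $n\geq3$ there are two non-isometric Riemannian metrics on the $n$-torus and sets $\Omega,W,W'$ such that, with $q=0$, (A1) and (A2) hold and $\Lambda_s^1=\Lambda_s^2$ for all $s\in(0,1)$.
\end{prop}

\subsection{Main ideas and outline of the argument}

Let $G$ denote the Green operator of $L^s+q$ in $\Omega$. Then
\[
\la\Lambda_sf,h\ra=\la L^sf,h\ra-\la GL^sf,L^sh\ra .
\]
We first show that the two terms can be separated. For $f\in C_c^\infty(W)$ and $h\in C_c^\infty(W')$ the data determine both
\begin{equation}\label{eq:two}
\la e^{-tL}f,h\ra\qquad\text{and}\qquad\la Ge^{-\tau L}f,e^{-tL}h\ra,\qquad t,\tau\geq0 .
\end{equation}
By the first quantity, $e^{-tL_1}f\mapsto e^{-tL_2}f$ defines an operator $A$ which intertwines $L_1$ and $L_2$. If $W=W'$, this operator is unitary and the boundary control method applies. For disjoint sets it need not even be bounded. On a closed manifold with simple spectrum, for instance, it multiplies each eigenfunction by an unknown constant. The task is to prove that $A$ is unitary, and the proof has two ingredients.

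The first one is the construction of an \emph{invariant subspace} (Proposition \ref{prop:invariant}). The second quantity in \eqref{eq:two} says formally that $A$ also intertwines $G_1$ and $G_2$. We find a closed extension of $A$ whose graph $\V$ is invariant under both pairs of operators, and then work with the orthogonal projection $P$ onto $\V$. On non-compact manifolds, the choice of the extension requires a propagation of smallness estimate with a H\"older exponent larger than $\frac12$. The Euclidean end provides this.

The second ingredient is the \emph{transport of the measurement sets} (Proposition \ref{prop:transport}). Since $P$ commutes with $G$, it commutes with $\one_\Omega$, and by Tataru's theorem with a whole family of distance functions. Taking commutators with $L$, we find that $P$ commutes with the gradient flows of $C^{1,1}$ regularizations of these functions. On $W$ the operator $A$ is the identity, so it is induced by a map of points. The flows carry this property along minimizing geodesics, although the metric along them is unknown.

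Under (A3) we move both $W$ and $W'$ into the Euclidean end, where analytic continuation joins them. In the setting of Theorem \ref{thm:closed} we move $W$ close to a one-point leaf, and use the analyticity of spherical harmonics in the tangent space.

\subsection{Comparison to the source-to-solution setting}

If $\Omega=\emptyset$, only the first quantity in \eqref{eq:two} is available. The data are then equivalent to the fractional source-to-solution map from $W$ to $W'$, and to the corresponding map for the wave equation. For waves, uniqueness with disjoint data has been proved under exact controllability or lower bounds for eigenfunctions \cite{LO14,LNOY23,Y26}, and Ylinen \cite{Y26} showed that it fails on general closed manifolds.

Theorem \ref{thm:closed} thus shows that for disjoint sets exterior data carry strictly more information than source-to-solution data. The surfaces in Section \ref{sec:example} have the same source-to-solution data, but their exterior data differ as soon as the domain in one of them is a small ball. The domain, though unknown, acts as a second source inside of the medium. Our method says nothing about the case $\Omega=\emptyset$.

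\subsection{Relation to the literature}

The fractional Calder\'on problem goes back to \cite{GSU20}, where a potential is recovered from arbitrary, possibly disjoint, exterior sets in a Euclidean background. For the principal part there are two approaches. One reduces the problem to the local Calder\'on problem \cite{GU21,CGRU23}, and was made quantitative in \cite{BR26}. The other recovers the heat kernel and applies the boundary control method \cite{F24,FGKU21,FGKRSU25}. For the local problem, uniqueness of smooth anisotropic metrics from a single boundary patch has recently been announced \cite{O26}, whereas disjoint data admit counterexamples \cite{DKN15}.

The works closest to ours are \cite{FGKRSU25} and \cite{FKU26}. If the two metrics in Theorem \ref{thm:main} agree on a connected open set containing $W$, then $\Phi$ is the identity on this set, so the theorem contains the uniqueness result of \cite{FGKRSU25} for metrics on $\R^n$ as a special case. In \cite{FKU26} a closed manifold and a potential are recovered from one observation set, and a Euclidean counterpart is announced. The way we obtain the first quantity in \eqref{eq:two}, by two applications of the moment argument of \cite{F24,FGKU21} and an ordinary differential equation, is the exterior data version of the main step there. The new points are the use of the second quantity, the invariant subspace and the transport argument. To our knowledge, Theorem \ref{thm:main} is the first uniqueness result for a general smooth metric in dimensions $n\geq3$ with two separated measurement sets inside of the unknown medium and no condition on geodesics or eigenfunctions.

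Several tools are borrowed. The passage from domains of influence to points is the boundary control method \cite{BK92,T95,KKL01}, in a form close to its algebraic version \cite{BD14} and to \cite{A02}. The description of an unbounded operator by the projection onto its graph is classical \cite{H69}. The regularization of distance functions is due to Lasry and Lions \cite{LL86}, and the fact that it preserves calibrated curves is used in \cite{B07}. A related link between algebras of functions and equidistant decompositions appears in \cite{MR20}.

\subsection{Outline of the article}

Section \ref{sec:prel} fixes notation and states two known unique continuation results, whose proofs are recalled in the appendix. The invariant subspace is constructed in Section \ref{sec:invariant}, and the transport argument is given in Section \ref{sec:transport}. In Section \ref{sec:proofs} we deduce the main results and present the example.

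\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces and the exterior problem}

All functions are real-valued. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(M)=L^2(M,\mu)$, and regard $L^2(E)$, $E\subset M$, as a subspace of $L^2(M)$. We set $H^s(M)=D(L^{s/2})$ and denote the closure of $C_c^\infty(\Omega)$ in this space by $\widetilde H^s(\Omega)$. The space $H^1(M)=D(L^{1/2})$ is the domain of the Dirichlet form $\E(u,v)=\int_Mg(\nabla u,\nabla v)\,d\mu$.

The form $\la L^{s/2}u,L^{s/2}v\ra+\int_\Omega quv\,d\mu$ on $\widetilde H^s(\Omega)$ defines a self-adjoint operator $H_\Omega$ in $L^2(\Omega)$ with compact resolvent. By (A1) it is invertible. We put $Gv=H_\Omega^{-1}(v|_\Omega)$, extended by zero. Then $G$ is bounded and self-adjoint on $L^2(M)$, and
\begin{equation}\label{eq:G}
\overline{\ran G}=L^2(\Omega),\qquad u^f=f-GL^sf,\qquad\la\Lambda_sf,h\ra=\la u^f,L^sh\ra
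\end{equation}
for $f\in C_c^\infty(W)$ and $h\in C_c^\infty(W')$.

\subsection{Heat and wave propagation}

A closed subspace of $L^2(M)$ is called \emph{$L$-invariant} if it is invariant under $e^{-tL}$ for all $t\geq0$. The orthogonal projection onto it then commutes with all bounded Borel functions of $L$. In particular, it preserves $H^1(M)$ and is symmetric with respect to $\E$.

Let $p_t(x,y)$ be the heat kernel with respect to $\mu$. As $t\to0$, we have $p_t(x,y)\to0$ for $x\neq y$, and $(4\pi t)^{n/2}p_t(x,x)\,d\mu$ converges locally uniformly to the Riemannian volume density. For $f\in D(L)$,
\begin{equation}\label{eq:frac}
L^sf=\frac1{\Gamma(-s)}\int_0^\infty(e^{-tL}f-f)\,\frac{dt}{t^{1+s}} .
\end{equation}

For $E\subset M$ and $r>0$ we write $E_r=\{d(\cdot,E)<r\}$. The first of the two known results is a consequence of Tataru's theorem.

\begin{lem}\label{lem:Tataru}
Let $E\subset M$ be open and non-empty and let $r>0$. The closed span of the functions $\cos(t\sqrt L)f$ with $f\in L^2(E)$ and $|t|<r$ equals $L^2(E_r)$. In particular, the only $L$-invariant subspace containing $L^2(E)$ is $L^2(M)$.
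\end{lem}

The second one is the moment argument of \cite{F24,FGKU21}.

\begin{lem}\label{lem:moment}
Let $O$ be a common open subset of two weighted manifolds on which their metrics and densities agree. Let $v_j,w_j\in L^2(M_j)$ vanish on $O$. Assume that $\la v_j,L_j^sf\ra+\la w_j,L_j^sL_jf\ra$ is independent of $j$ for all $f\in C_c^\infty(O)$. Then so is
\[
\la v_j,e^{-\tau L_j}f\ra+\la w_j,e^{-\tau L_j}L_jf\ra\qquad\text{for all }\tau\geq0,\ f\in C_c^\infty(O).
\]
\end{lem}

\subsection{Additional notation}

When two media are compared, we work on the disjoint union $M=M_1\sqcup M_2$ and write
\[
u=(u_1,u_2),\qquad L=L_1\oplus L_2,\qquad G=G_1\oplus G_2,\qquad\Omega=\Omega_1\sqcup\Omega_2 .
\]
Distances are measured within each component.

We call $\V\subset L^2(M)$ a \emph{correspondence} if it is $L$-invariant and neither $\V$ nor $\V^\perp$ contains a non-zero element which vanishes on $M_1$ or on $M_2$. In this case the restriction maps from $\V$ and from $\V^\perp$ to either $L^2(M_j)$ are injective and have dense range. The space
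\[
\V'=\{(h_1,h_2):\ (h_1,-h_2)\in\V^\perp\}
\]
is again a correspondence. The orthogonal projection onto $\V$ is denoted by $P$.

\section{Construction of an invariant subspace}\label{sec:invariant}

This section contains the first ingredient. It is the only place where the fractional equation is used.

\begin{prop}\label{prop:invariant}
Assume (A1), (A2), one of (A3) and (A3'), and $\Lambda_s^1=\Lambda_s^2$. Then there is a correspondence $\V$ such that $G\V\subset\V$ and
\[
(f,f)\in\V\quad\text{for all }f\in L^2(W),\qquad(h,h)\in\V'\quad\text{for all }h\in L^2(W').
\]
\end{prop}

Throughout the section we use the $L$-invariant subspaces
\begin{align*}
\Sc&=\overline{\operatorname{span}}\{e^{-tL}(f,f):\ t\geq0,\ f\in C_c^\infty(W)\},\\
\Rc&=\overline{\operatorname{span}}\{e^{-tL}(h,-h):\ t\geq0,\ h\in C_c^\infty(W')\}.
\end{align*}
We first show that $\Sc$ and $G\Sc$ are contained in $\Rc^\perp$. On a closed manifold, counting dimensions in each eigenspace gives $\Sc=\Rc^\perp$, which finishes the proof. In the non-compact case we do not know that these spaces agree, and we will find $\V$ in between.

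\subsection{Separation of the data}

\begin{lem}\label{lem:separation}
Assume (A1), (A2) and $\Lambda_s^1=\Lambda_s^2$. Then $\Sc\perp\Rc$ and $G\Sc\perp\Rc$.
\end{lem}

\begin{proof}
Fix $h\in C_c^\infty(W')$ and set $w_j(t)=G_je^{-tL_j}h$. This is a $C^1$ function of $t\geq0$ with values in $L^2(\Omega_j)$.

\textit{Step 1: Continuation in the receiver variable.}
For $f\in C_c^\infty(W)$ the functions $u_j^f$ vanish on $W'$. By \eqref{eq:G}, Lemma \ref{lem:moment} applies to them with $O=W'$ and shows that
\begin{equation}\label{eq:I}
I(t,f):=\la u_j^f,e^{-tL_j}h\ra=\la f,e^{-tL_j}h\ra-\la L_j^sf,w_j(t)\ra
\end{equation}
is independent of $j$.

\textit{Step 2: Continuation in the source variable.}
Since $L_1f=L_2f\in C_c^\infty(W)$, the expression
\[
-\p_tI(t,f)-I(t,L_jf)=\la\p_tw_j(t),L_j^sf\ra+\la w_j(t),L_j^sL_jf\ra
\]
is independent of $j$ as well. Here the contribution of the first term in \eqref{eq:I} has cancelled by the heat equation. Both $w_j(t)$ and $\p_tw_j(t)$ vanish on $W$, so we can apply Lemma \ref{lem:moment} with $O=W$. For
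\[
Q_j(t,\tau)=\la G_je^{-tL_j}h,e^{-\tau L_j}f\ra
\]
it gives $(\p_t-\p_\tau)(Q_1-Q_2)=0$. Thus $Q_1-Q_2$ is constant on the lines $t+\tau=\mathrm{const}$. As $Q_j(t,0)=\la w_j(t),f\ra=0$, we infer that $Q_1=Q_2$. This means that $G\Sc\perp\Rc$.

\textit{Step 3: Conclusion.}
By \eqref{eq:frac},
\[
\la L_j^sf,w_j(t)\ra=\frac1{\Gamma(-s)}\int_0^\infty Q_j(t,\tau)\,\frac{d\tau}{\tau^{1+s}},
\]
which is now known to be independent of $j$. By \eqref{eq:I} the same holds for $\la f,e^{-tL_j}h\ra$, that is, $\Sc\perp\Rc$.
\end{proof}

\subsection{Propagation of smallness with a large exponent}

In this subsection $M$ is a single weighted manifold. Fix $\kappa>0$ and let $\Pi=\one_{[0,\kappa]}(L)$. For $u\in\ran\Pi$ and $O\subset M$ open we define
\[
[u]_O^2=\sum_{m=0}^\infty(2\kappa)^{-2m}\|L^mu\|_{L^2(O)}^2 ,
\]
so that $\|u\|_{L^2(O)}\leq[u]_O\leq2\|u\|$.

\begin{lem}\label{lem:interpolation}
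Let $M$ be closed or Euclidean at infinity, let $O\subset M$ be open and non-empty and let $K\subset M$ be compact. Then there is $C>0$ such that
\[
\|u\|_{L^2(K)}\leq C\,[u]_O^{3/4}\,\|u\|^{1/4}\qquad\text{for all }u\in\ran\Pi .
\]
\end{lem}

What matters below is that the exponent $\frac34$ is larger than $\frac12$.

\begin{proof}
\textit{Step 1: A differential inequality.}
The $\ell^2$-valued function $\mathbf u=((2\kappa)^{-m}L^mu)_{m\geq0}$ has smooth components and satisfies
\[
|L\mathbf u|\leq2\kappa|\mathbf u|\quad\text{pointwise},\qquad\|\mathbf u\|_{L^2(O)}=[u]_O .
\]
We recall H\"ormander's Carleman estimate \cite[Chapter VIII]{H63}, \cite{LRL12}. Suppose that near a compact set the weight $\varphi$ is smooth, has no critical points and satisfies
\begin{equation}\label{eq:subell}
\nabla^2\varphi(\xi,\xi)+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)>0\quad\text{whenever }\xi\perp\nabla\varphi,\ |\xi|=|\nabla\varphi| .
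\end{equation}
Then $\tau^3\|e^{\tau\varphi}v\|^2\leq C\|e^{\tau\varphi}Lv\|^2$ for all large $\tau$ and all smooth $v$ supported in this set.

Let $\chi$ be a cut-off function supported there. We apply the estimate to the components of $\chi\mathbf u$, sum, and absorb the term $2\kappa\chi|\mathbf u|$. This gives
\begin{equation}\label{eq:Carleman}
\|e^{\tau\varphi}\chi\mathbf u\|\leq C\|e^{\tau\varphi}[L,\chi]\mathbf u\|\qquad\text{for }\tau\geq\tau_0 .
\end{equation}
Summing Caccioppoli's inequality in the same way, we get $\|\nabla\mathbf u\|_{L^2(D)}\leq C[u]_{D'}$ for $D\Subset D'$.

The usual proof of the three-balls-inequality uses only these two bounds. Hence a chain of balls shows the following. If $D'$ is open, connected, relatively compact and meets $O$, and if $D\Subset D'$, then
\begin{equation}\label{eq:chain}
[u]_D\leq C[u]_O^\theta[u]_{D'}^{1-\theta}
\end{equation}
for some $\theta\in(0,1)$. If $M$ is closed, the choice $D=D'=M$ gives $\|u\|\leq C[u]_O$, which proves the lemma.

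\textit{Step 2: Improving the exponent in the Euclidean end.}
For $R>R_0$ let $M^R=M\setminus\{|x|\geq R\}$. Choose $R_1>R_0$ such that $M^{R_1}$ contains $K$ and meets $O$. Normalize $\|u\|=1$ and put
\[
N_3=[u]_{M^{3R_1}},\qquad N_4=[u]_{M^{4R_1}} .
\]
By \eqref{eq:chain} we have $N_3\leq C[u]_O^\theta N_4^{1-\theta}$. The exponent $\theta$ is fixed from now on.

For every $\eta>0$ the weight $\varphi=|x|^{-\eta}$ satisfies \eqref{eq:subell} in the end, since the left hand side of \eqref{eq:subell} equals $\eta^2|x|^{-\eta-2}|\nabla\varphi|^2$. Let $R>4R_1$, and let $\chi$ be supported in $\{\frac32R_1<|x|<2R\}$ and equal to one on $\{2R_1\leq|x|\leq R\}$. Then \eqref{eq:Carleman} and Caccioppoli's inequality yield
\[
N_4\leq C\big(e^{\tau(\varphi(R_1)-\varphi(4R_1))}N_3+e^{-\tau(\varphi(4R_1)-\varphi(R))}\big),\qquad\tau\geq\tau_0 .
\]
Optimizing in $\tau$ and using that $N_4\leq2$, we obtain
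\[
N_4\leq CN_3^{1-\delta},\qquad\delta=\frac{\varphi(R_1)-\varphi(4R_1)}{\varphi(R_1)-\varphi(R)}=\frac{1-4^{-\eta}}{1-(R_1/R)^\eta}.
\]
Together with the bound for $N_3$, this gives
\[
N_3\leq C[u]_O^{\theta/(\theta+\delta(1-\theta))}.
\]
If we choose first $\eta$ small and then $R$ large, $\delta$ becomes as small as we like, and the last exponent exceeds $\frac34$. Since $[u]_O\leq2$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:invariant}}

We return to $M=M_1\sqcup M_2$. Let $\Sc_c$ be the space of compactly supported elements of $\Rc^\perp$, and let $\Rc_c$ be the space of compactly supported elements of $\Sc^\perp$.

\begin{lem}\label{lem:orth}
Under the assumptions of Proposition \ref{prop:invariant}, we have $\la e^{-tL}w,w'\ra=0$ for all $w\in\Sc_c$, $w'\in\Rc_c$ and $t\geq0$.
\end{lem}

\begin{proof}
It suffices to show that $\la\Pi w,\Pi w'\ra=0$ for every $\kappa>0$, where $\Pi=\Pi_1\oplus\Pi_2=\one_{[0,\kappa]}(L)$. Consider the bounded operator
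\[
T=(T_1,T_2):\ell^2(\N_0,L^2(W))\to\Sc,\qquad T\mathbf f=\sum_{m=0}^\infty(2\kappa)^{-m}L^m\Pi(f_m,f_m).
\]
For $u\in L^2(M_1)$ we have $\|T_1^*u\|=[\Pi_1u]_W$. As $w_1$ has compact support, Lemma \ref{lem:interpolation} shows that for every $\varepsilon\in(0,1)$
\[
|\la\Pi_1w_1,u\ra|=|\la w_1,\Pi_1u\ra|\leq C\big(\varepsilon^{-1}\|T_1^*u\|+\varepsilon^3\|u\|\big).
\]
We apply the Hahn--Banach theorem to the functional $(T_1^*u,u)\mapsto\la\Pi_1w_1,u\ra$. It provides $\mathbf f$ with $\|\mathbf f\|\leq C\varepsilon^{-1}$ and $\|\Pi_1w_1-T_1\mathbf f\|\leq C\varepsilon^3$. Thus $v=T\mathbf f\in\Sc$ satisfies
\[
\|\Pi_1w_1-v_1\|\leq C\varepsilon^3,\qquad\|\Pi_2w_2-v_2\|\leq C\varepsilon^{-1}.
\]
The same argument with $W'$ in place of $W$, carried out on the \emph{other} manifold, gives $v'\in\Rc$ with
\[
\|\Pi_1w_1'-v_1'\|\leq C\varepsilon^{-1},\qquad\|\Pi_2w_2'-v_2'\|\leq C\varepsilon^3 .
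\]
Now $\Pi w\perp\Rc$ and $\Pi w'\perp\Sc$, and $\Sc\perp\Rc$ by Lemma \ref{lem:separation}. Therefore
\[
|\la\Pi w,\Pi w'\ra|=|\la\Pi w-v,\Pi w'-v'\ra|\leq C\varepsilon^2 ,
\]
and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Let $\V$ be the smallest $L$-invariant subspace containing $\Sc_c$. By Lemma \ref{lem:separation}, $\Sc_c$ contains $(f,f)$ for $f\in C_c^\infty(W)$. Hence $\Sc\subset\V\subset\Rc^\perp$, which gives the two stated inclusions.

If $(u_1,0)\in\V$, then $u_1$ is orthogonal to $e^{-tL_1}h$ for all $h\in L^2(W')$ and $t\geq0$. So $u_1=0$ by Lemma \ref{lem:Tataru}. The other three cases in the definition of a correspondence are analogous.

Finally, let $u\in\V$ and $v'\in\Rc$. The function $Gv'$ is supported in $\overline\Omega$ and orthogonal to $\Sc$ by Lemma \ref{lem:separation}. Thus $Gv'\in\Rc_c$, and Lemma \ref{lem:orth} yields $\la Gu,v'\ra=\la u,Gv'\ra=0$. As $Gu$ has compact support, we conclude that $Gu\in\Sc_c\subset\V$.
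\end{proof}

\section{Transport of the measurement sets}\label{sec:transport}

In this section $\V$ is an arbitrary correspondence. We need two notions.

A Borel set $E\subset M$ is \emph{basic} if multiplication by $\one_E$ commutes with $P$. The basic sets form a $\sigma$-algebra, and a function is called basic if it is measurable with respect to it. Multiplication by a bounded basic function commutes with $P$. The correspondences $\V$ and $\V'$ have the same basic sets.

Let $O\subset M_1$ be open and non-empty, and let $\Psi$ be a locally bi-Lipschitz homeomorphism from $O$ onto an open subset of $M_2$. With the Jacobian $J=d(\Psi^*\mu_2)/d\mu_1$, the map
\[
\Psi_\#:L^2(O)\to L^2(\Psi(O)),\qquad\Psi_\#f=(J^{-1/2}f)\circ\Psi^{-1},
\]
is unitary. We call $(O,\Psi)$ a \emph{link} of $\V$ if $(f,\Psi_\#f)\in\V$ for all $f\in L^2(O)$. Restrictions of links to open subsets are links. By orthogonality, a link satisfies
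\begin{equation}\label{eq:link}
h_1=J^{1/2}\,h_2\circ\Psi\quad\text{a.e. in }O\qquad\text{for all }(h_1,h_2)\in\V'.
\end{equation}

For the correspondence from Proposition \ref{prop:invariant}, $(W,\Id)$ is a link of $\V$ and $(W',\Id)$ is a link of $\V'$. The second ingredient says that links can be moved.

\begin{prop}\label{prop:transport}
Assume (A3) or (A3'), and let $\V$ be a correspondence which has a link. Let $E\subset M$ be a non-empty basic open set and let $\delta>0$. Then $\V$ has a link $(O,\Psi)$ with $O\subset E_\delta$.
\end{prop}

\subsection{Basic functions and links}

\begin{lem}\label{lem:basic}
Let $E\subset M$ be a non-empty basic open set.
\begin{enumerate}
\item[(a)] The set $E$ meets both $M_1$ and $M_2$.
\item[(b)] The function $d(\cdot,E)$ is basic.
\item[(c)] If $(O,\Psi)$ is a link and $\phi$ is continuous and basic, then $\phi\circ\Psi=\phi$ in $O$.
\end{enumerate}
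\end{lem}

\begin{proof}
(a) Suppose that $E\subset M_1$. For every $v\in\V$ the element $\one_Ev\in\V$ vanishes on $M_2$, hence is zero. This contradicts the density of the first components of $\V$. The case $E\subset M_2$ is the same.

(b) The projection $P$ preserves $L^2(E)$ and commutes with $\cos(t\sqrt L)$. By Lemma \ref{lem:Tataru} it preserves $L^2(E_r)$ for every $r>0$. Being self-adjoint, it commutes with $\one_{E_r}$.

(c) We may assume that $\phi$ is bounded. For $f\in L^2(O)$, both $(\phi f,\phi\Psi_\#f)$ and $(\phi f,\Psi_\#(\phi f))$ belong to $\V$. So their second components agree.
\end{proof}

The next lemma holds for correspondences between any two weighted manifolds, including those of dimension one.

\begin{lem}\label{lem:isometry}
If $(O,\Psi)$ is a link, then $\Psi$ is smooth and $\Psi^*g_2=g_1$.
\end{lem}

\begin{proof}
Let $\mathcal D=e^{-L}\V'$. For $h\in\mathcal D$, both $h$ and $Lh$ are smooth and belong to $\V'$. The second components of $\mathcal D$ are the image of a dense subspace under $e^{-L_2}$, so they are dense in $D(L_2^k)$ for every $k$. By elliptic regularity, they approximate any function in $C_c^\infty(M_2)$ in $C^2_{\mathrm{loc}}$.

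Fix $x\in O$. We can thus choose $h^0,\dots,h^n\in\mathcal D$ such that $h_2^0(\Psi(x))\neq0$ and the quotients $h_2^i/h_2^0$, $1\leq i\leq n$, are coordinates near $\Psi(x)$. As $J$ is locally bounded from above and below, \eqref{eq:link} shows that $h_1^0\neq0$ near $x$ and that
\[
(h_2^i/h_2^0)\circ\Psi=h_1^i/h_1^0 .
\]
Hence $\Psi$ is smooth. Being locally bi-Lipschitz, it is a diffeomorphism onto its image, and $J$ is smooth.

Applying \eqref{eq:link} to $h$ and to $Lh$, we obtain
\[
L_1(J^{1/2}\,\psi\circ\Psi)=J^{1/2}\,(L_2\psi)\circ\Psi\quad\text{in }O
\]
for $\psi=h_2$, $h\in\mathcal D$. By approximation this holds for all $\psi\in C_c^\infty(M_2)$. It remains to compare the principal symbols.
\end{proof}

\subsection{Gradient flows of basic functions}

\begin{lem}\label{lem:flow}
Assume (A3) or (A3'). Let $\phi$ be a bounded basic function whose gradient $X=\nabla\phi$ is bounded and Lipschitz, and let $F_t$ be the flow of $X$. Then $P$ commutes with the unitary operators $(F_t)_\#$ on $L^2(M)$. Consequently, if $(O,\Psi)$ is a link, then so is $(F_t(O),F_t\circ\Psi\circ F_{-t})$ for every $t\in\R$.
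\end{lem}

\begin{proof}
Set $\mathcal X=X+\frac12\dv_\mu X$ and note that $\dv_\mu X$ is bounded. For $u,v\in H^1(M)$, integration by parts gives
\[
\E(u,\phi v)-\E(\phi u,v)=\int_M(v\,Xu-u\,Xv)\,d\mu=2\la\mathcal Xu,v\ra .
\]
The projection $P$ preserves $H^1(M)$, is symmetric for $\E$ and commutes with $\phi$. So it can be moved from $u$ to $v$ on the left hand side. Hence $P\mathcal Xu=\mathcal XPu$ for all $u\in H^1(M)$.

The maps $F_t$ are bi-Lipschitz. Therefore $u\mapsto u\circ F_t$ is a strongly continuous group on $L^2(M)$ which leaves $H^1(M)$ invariant. It follows that $H^1(M)$ is a core for its generator, which acts there as $X$. By Liouville's formula,
\[
(F_{-t})_\#u=\exp\Big(\frac12\int_0^t(\dv_\mu X)\circ F_\sigma\,d\sigma\Big)\,u\circ F_t .
\]
This is the group generated by the bounded perturbation $\mathcal X$ of $X$, so $H^1(M)$ is a core for its generator as well. Thus $P$ commutes with this generator and with the group.

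The last claim follows by applying $(F_t)_\#$ to $(f,\Psi_\#f)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transport}}

Distance functions are not regular enough for Lemma \ref{lem:flow}, and a mollification would not be known to be basic. We use instead the convolutions
\[
u_\lambda(x)=\inf_y\Big(u(y)+\frac{d(x,y)^2}{2\lambda}\Big),\qquad u^\nu=-(-u)_\nu ,
\]
together with the following result \cite[Theorem 1.1]{AF15}. Suppose that a Riemannian manifold has bounded sectional curvature and positive injectivity and convexity radii, and that $u$ is bounded and uniformly continuous. Then $(u_\lambda)^\nu$ is differentiable with globally Lipschitz gradient for all sufficiently small $\lambda>0$ and all $0<\nu\leq\lambda/4$. The geometric conditions hold under (A3) and under (A3').

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Let $(O,\Psi)$ be a link, let $x\in O$ and put $\ell=d(x,E)$. This is finite by Lemma \ref{lem:basic}(a). If $\ell<\delta$, it is enough to restrict the link. Otherwise, let $\gamma:[0,\ell]\to M_1$ be a shortest unit speed geodesic from $x$ to $\overline E$. The function
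\[
u=\min\{d(\cdot,E),\ell\}
\]
is basic, bounded and $1$-Lipschitz, and $u(\gamma(t))=\ell-t$. We choose $\lambda<\delta/2$ and $\nu\leq\lambda/4$ so small that $\gamma(\nu)\in O$ and that $\phi=(u_\lambda)^\nu$ has a Lipschitz gradient on both components.

\textit{Step 1: The function $\phi$ is basic and $1$-Lipschitz.}
For $c\in\R$ we have
\[
\{u_\lambda<c\}=\bigcup\,\{u<b\}_r ,
\]
where the union runs over all rational $b$ and $r>0$ with $b+r^2/(2\lambda)\leq c$. By Lemma \ref{lem:basic}(b), $u_\lambda$ is basic.

A minimizer $y$ in the definition of $u_\lambda(z)$ satisfies $d(z,y)\leq\lambda$, since otherwise moving $y$ towards $z$ would lower the value. Hence
\[
u_\lambda(z')\leq u_\lambda(z)+d(z,z')+\frac{d(z,z')^2}{2\lambda}.
\]
Subdividing geodesics, we see that $u_\lambda$ is $1$-Lipschitz. Both arguments apply to $-u_\lambda$ in place of $u$, which proves the claim.

\textit{Step 2: The geodesic is a flow line.}
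Since $u$ is $1$-Lipschitz, we have $u_\lambda\geq u-\lambda/2$. Equality holds at $\gamma(t)$ for $t\leq\ell-\lambda$, as the choice $y=\gamma(t+\lambda)$ shows. Similarly $\phi\leq u_\lambda+\nu/2$, with equality at $\gamma(t)$ for $\nu\leq t\leq\ell-\lambda$, by the choice $y=\gamma(t-\nu)$. Thus
\[
\phi(\gamma(t))=\ell-t-\tfrac\lambda2+\tfrac\nu2\qquad\text{for }t\in[\nu,\ell-\lambda].
\]
As $|\nabla\phi|\leq1$, this forces $\dot\gamma(t)=-\nabla\phi(\gamma(t))$ on this interval.

\textit{Step 3: Conclusion.}
The flow of $-\nabla\phi$ carries $\gamma(\nu)\in O$ to $\gamma(\ell-\lambda)\in E_\delta$. By Lemma \ref{lem:flow} there is a link whose domain contains the latter point, and we restrict it to $E_\delta$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In Sections \ref{sec:criterion}--\ref{sec:closed}, $\V$ is the correspondence from Proposition \ref{prop:invariant}. Since $G$ is self-adjoint and leaves $\V$ invariant, $P$ commutes with $G$. It then commutes with the projection onto $\overline{\ran G}=L^2(\Omega)$. So $\Omega$ is basic, and by Lemma \ref{lem:basic} the function
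\[
\rho=d(\cdot,\Omega)
\]
is basic. Here we use that the domains are non-empty.

\subsection{A criterion for equivalence}\label{sec:criterion}

The following lemma is a version of the boundary control method.

\begin{lem}\label{lem:criterion}
Suppose that $\V$ has a link $(O,\Psi)$ such that
\begin{equation}\label{eq:criterion}
\la e^{-tL_1}f,f'\ra=\la e^{-tL_2}\Psi_\#f,\Psi_\#f'\ra\qquad\text{for all }f,f'\in L^2(O),\ t>0.
\end{equation}
Then the two media are equivalent.
\end{lem}

\begin{proof}
\textit{Step 1: A unitary intertwiner.}
By \eqref{eq:criterion} and Lemma \ref{lem:Tataru}, the map $e^{-tL_1}f\mapsto e^{-tL_2}\Psi_\#f$ extends to a unitary operator $U:L^2(M_1)\to L^2(M_2)$. Its graph is contained in $\V$. Since an element of $\V$ is determined by its first component, $\V$ is the graph of $U$. Hence:
\begin{itemize}
\item $U$ intertwines $L_1$ with $L_2$, and $G_1$ with $G_2$;
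\item $U$ is the identity on $L^2(W)$ and, as $\V'=\V$, on $L^2(W')$;
\item a set $E_1\sqcup E_2$ is basic if and only if $U\one_{E_1}=\one_{E_2}U$.
\end{itemize}

\textit{Step 2: The isometry.}
For every open $E\subset W$ the set $E\sqcup E$ is basic by Step 1. Letting $E$ shrink to a point $z\in W$ in Lemma \ref{lem:basic}(b), we see that $(d_1(\cdot,z),d_2(\cdot,z))$ is basic. Choose a dense sequence $(z_k)$ in $W$ and define
\[
\sigma:M\to\R^{\N},\qquad\sigma(x)=(d(x,z_k))_{k\in\N}.
\]
On each $M_j$ this map is continuous and proper. It is also injective there. Indeed, suppose that $d(x,\cdot)=d(x',\cdot)$ on $W$, and pick $z\in W\setminus\{x,x'\}$ outside of the cut loci of $x$ and $x'$. The two distance functions have the same value and gradient at $z$. So $x$ and $x'$ are the endpoint of the same geodesic segment. Thus $\sigma|_{M_j}$ is a homeomorphism onto a closed set.

Preimages of open sets under $\sigma$ are basic. Applying Lemma \ref{lem:basic}(a) to the preimage of the complement of $\sigma(M_j)$, we find that $\sigma(M_1)=\sigma(M_2)$. This defines a homeomorphism
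\[
\Phi=(\sigma|_{M_2})^{-1}\circ\sigma|_{M_1},\qquad\Phi|_W=\Id .
\]
The set $E\sqcup\Phi(E)$ is basic for every open, and hence every Borel, set $E\subset M_1$.

If $\phi=(\phi_1,\phi_2)$ is continuous and basic, then so is $(\phi_1-\phi_2\circ\Phi,0)$, and Lemma \ref{lem:basic}(a) gives $\phi_1=\phi_2\circ\Phi$. Letting $E$ shrink to $x\in M_1$, we see that this applies to $\phi=(d_1(\cdot,x),d_2(\cdot,\Phi(x)))$. Hence $\Phi$ preserves distances. By the Myers--Steenrod theorem it is a smooth isometry.

\textit{Step 3: The density.}
The unitary operator $\Phi_\#^{-1}U$ commutes with multiplication by all bounded functions. So it is itself a multiplication operator, and
\[
U^*h=m\cdot h\circ\Phi,\qquad m^2=d(\Phi^*\mu_2)/d\mu_1 .
\]
The operator $U^*$ maps $D(L_2^k)$ to $D(L_1^k)$ for every $k$. Taking $h\in C_c^\infty(M_2)$ equal to one near a given point, we deduce that $m$ is smooth and that $L_1m=0$. Since $m=1$ on $W$, elliptic unique continuation gives $m\equiv1$. Thus $\Phi^*\mu_2=\mu_1$ and $U^*h=h\circ\Phi$. As $U$ is the identity on $L^2(W')$, we also have $\Phi|_{W'}=\Id$.

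\textit{Step 4: The domain and the potential.}
Since $\Omega$ is basic, the open sets $\Phi(\Omega_1)$ and $\Omega_2$ agree up to a null set. They therefore have the same closure, and are equal by (A1). From $UG_1=G_2U$ we infer that $U$ intertwines $H_{\Omega_1}$ and $H_{\Omega_2}$, and hence their quadratic forms. The fractional parts of these forms correspond under $\Phi$. It follows that $q_1=q_2\circ\Phi$.
\end{proof}

\subsection{The Euclidean setting}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify the ends of both manifolds with $\{|x|>R_0\}$, with a common $R_0$. The function $\rho$ is proper and unbounded on each of them. Choose $c$ such that $\{\rho>c\}\cap M_j$ is contained in the end for $j\in\{1,2\}$.

\textit{Step 1: Moving the measurement sets into the end.}
We apply Proposition \ref{prop:transport} with $E=\{\rho>c+1\}$ and $\delta=1$, once to $\V$ and once to $\V'$. This gives a link $(O,\Psi)$ of $\V$ and a link $(O',\Psi')$ of $\V'$ with $\rho>c$ on $O\cup O'$. By Lemma \ref{lem:basic}(c), the images of the links lie in $\{\rho>c\}$ as well.

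We shrink $O$ and $O'$ to balls. By Lemma \ref{lem:isometry}, $\Psi$ and $\Psi'$ are then restrictions of rigid motions of $\R^n$, which we denote by the same letters. Their Jacobians are equal to one. For $f\in L^2(O)$ and $h\in L^2(O')$ we have
\[
e^{-tL}(f,\Psi_\#f)\in\V,\qquad(h,-\Psi'_\#h)\in\V^\perp .
\]
The orthogonality of these elements means that
\begin{equation}\label{eq:kernels}
p_t^1(x,y)=p_t^2(\Psi x,\Psi'y)\qquad\text{for }x\in O,\ y\in O',\ t>0 .
\end{equation}

\textit{Step 2: Analytic continuation.}
Let $D=\{x:\ |x|>R_0,\ |\Psi x|>R_0\}$, and define $D'$ in the same way with $\Psi'$. These sets contain $O$ and $O'$, respectively. Each is the complement of a union of two closed balls, hence connected since $n\geq2$.

For fixed $y$, both sides of \eqref{eq:kernels} solve the Euclidean heat equation in $(0,\infty)\times D$. So they are real analytic in $x\in D$. The same applies to the variable $y$. Therefore \eqref{eq:kernels} holds for all $x\in D$ and $y\in D'$.

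Now take $x=y\in D\cap D'$ and let $t\to0$. The left hand side tends to infinity, which forces $\Psi x=\Psi'x$. Thus $\Psi=\Psi'$ and $D=D'$. In particular, \eqref{eq:kernels} holds on $O\times O$. This is \eqref{eq:criterion}, and Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rn}]
We apply Theorem \ref{thm:main} to $(\R^n,a_j^{-1},dx)$. The identity $\Phi^*g_2=g_1$ reads $a_2=\Phi_*a_1$. Moreover $|\det D\Phi|=1$, and the sign is positive because $\Phi|_W=\Id$.

If $a_j=\gamma_j\Id$, then taking determinants gives $\gamma_2\circ\Phi=\gamma_1$. Hence $D\Phi$ is orthogonal at every point. So $\Phi$ is a rigid motion which fixes $W$ pointwise, and therefore $\Phi=\Id$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
We first note that $\la\Lambda_sf,h\ra$ is continuous under uniform convergence of the coefficient. If $(1-\delta)a\leq\tilde a\leq(1+\delta)a$, the operator monotonicity of $t\mapsto t^s$ gives
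\[
(1-\delta)^sL^s\leq\tilde L^s\leq(1+\delta)^sL^s
\]
in the sense of forms. The same bounds then hold for the minimal energies
\[
\min\{\|L^{s/2}u\|^2:\ u-F\in\widetilde H^s(\Omega)\},\qquad F\in C_c^\infty(W\cup W').
\]
The quantity $\la\Lambda_sf,h\ra$ is obtained from these by polarization.

If the corollary fails, there are $a_1^k,a_2^k\in\mathcal C$ for which the difference of the data tends to zero while the infimum stays bounded from below. Along a subsequence, $a_j^k\to a_j$ in $C^\infty$. The limits have the same data, so $a_2=\Phi_*a_1$ for an admissible $\Phi$ by Corollary \ref{cor:Rn}. By uniform ellipticity, $D\Phi$ is bounded. Hence $\|a_2^k-\Phi_*a_1^k\|_{L^\infty(\R^n)}\to0$, which is a contradiction.
\end{proof}

\subsection{The closed setting}\label{sec:closed}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
\textit{Step 1: An equidistant decomposition.}
Call two points of the compact space $M$ related if all continuous basic functions take the same value at them. Let $F$ be an equivalence class. The continuous basic functions form a closed, separable subalgebra of $C(M)$. Summing a suitable series, we thus find a continuous basic function $\phi\geq0$ with $\{\phi=0\}=F$.

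By Lemma \ref{lem:basic}(a) the sets $\{\phi<\varepsilon\}$ meet both components, and by compactness so does $F$. By Lemma \ref{lem:basic}(b),
\[
d(\cdot,F)=\lim_{\varepsilon\to0}d(\cdot,\{\phi<\varepsilon\})
\]
is basic, and hence constant on every class. So the sets $F\cap M_1$ form an equidistant decomposition of $M_1$, and $\overline{\Omega_1}=\{\rho=0\}\cap M_1$ is a union of leaves.

If no leaf is a point, we are in the exceptional case. The function
\[
d(\cdot,M_1\setminus\Omega_1)=d(\cdot,M_1\setminus\overline{\Omega_1})
\]
is an infimum of distance functions from leaves, so it is constant on leaves. If it has a unique maximum point, this point is therefore a leaf. It remains to prove that the media are equivalent if $F\cap M_1=\{z_1\}$ for some class $F$. We set $r=d(\cdot,F)$.

\textit{Step 2: The set $F\cap M_2$ is a point.}
Consider the block $P_{21}:L^2(M_1)\to L^2(M_2)$ of $P$. If $P_{21}u=0$, then $P(u,0)\in\V$ vanishes on $M_2$ and is zero. So $(u,0)\in\V^\perp$ and $u=0$. In the same way, $P_{21}^*=P_{12}$ is injective.

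The operator $P_{21}$ intertwines the two heat semigroups and the two components of $\one_{\{r<\varepsilon\}}$. The same is then true for the unitary factor in its polar decomposition. Hence
\[
\int_{M_j\cap\{r<\varepsilon\}}p_t^j(x,x)\,d\mu_j
\]
is independent of $j$. Letting $t\to0$, we see that the sets $M_j\cap\{r<\varepsilon\}$ have the same Riemannian volume. As $\varepsilon\to0$, this is possible only if $F\cap M_2$ consists of a single point $z_2$.

\textit{Step 3: Polar coordinates.}
Fix $\varepsilon$ smaller than both injectivity radii. On $B=\{r<\varepsilon\}$ we use geodesic polar coordinates $(r,\omega)\in(0,\varepsilon)\times\Sp$ around $z_1$ and $z_2$, where $\Sp=\Sp^{n-1}$. Write $d\mu=m\,dr\,d\omega$. The map $u\mapsto m^{1/2}u$ identifies $L^2(B)$ with
\[
L^2(0,\varepsilon)\otimes\mathcal H,\qquad\mathcal H=L^2(\Sp)\oplus L^2(\Sp).
\]

The projection $P$ preserves $L^2(B)$ and commutes with all bounded functions of $r$. By Lemma \ref{lem:flow}, it also commutes with the unitary flows of the vector fields $\beta'(r)\p_r$, $\beta\in C_c^\infty(0,\varepsilon)$. All these operators act only on the first factor. A bounded operator on $L^2(0,\varepsilon)$ which commutes with them is multiplication by a function invariant under the flows, hence by a constant. It follows that
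\[
P=\Id\otimes P_0\quad\text{on }L^2(B)
\]
for an orthogonal projection $P_0$ on $\mathcal H$.

\textit{Step 4: The projection $P_0$ commutes with the spherical Laplacian.}
Let $0\neq\chi\in C_c^\infty(0,\varepsilon)$, let $\delta\in(0,1)$, and for $Y\in\mathcal H$ put
\[
u_\delta^Y=m^{-1/2}\,\delta^{-1/2}\chi(r/\delta)\,Y(\omega).
\]
This function belongs to $H^1(M)$ if and only if $Y\in H^1(\Sp)^2$, and $Pu_\delta^Y=u_\delta^{P_0Y}$. So $P_0$ preserves $H^1(\Sp)^2$.

In polar coordinates $g=dr^2+r^2h(r)$, where $h(0)$ is the round metric. Moreover, $m/r^{n-1}$ is smooth and positive up to $r=0$, where it does not depend on $\omega$. Hence, for $Y,Y'\in H^1(\Sp)^2$,
\[
\lim_{\delta\to0}\delta^2\E(u_\delta^Y,u_\delta^{Y'})=c_1\la Y,Y'\ra_{\mathcal H}+c_2\la\nabla Y,\nabla Y'\ra_{\mathcal H},
\]
with
\[
c_1=\int\Big(\chi'-\frac{n-1}{2r}\chi\Big)^2dr,\qquad c_2=\int\frac{\chi^2}{r^2}\,dr>0 .
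\]
As $P$ is symmetric for $\E$, the projection $P_0$ is symmetric for the Dirichlet form of the two round spheres. So it commutes with their Laplacian. Since $\V$ is a correspondence, $\V_0=\ran P_0$ is a correspondence between two round spheres.

\textit{Step 5: Conclusion.}
By Proposition \ref{prop:transport} with $E=\{r<\varepsilon/2\}$ and $\delta=\varepsilon/2$, there is a link $(O,\Psi)$ of $\V$ with $O\subset B$. We may assume that $O=I\times\Sigma$ in polar coordinates, with $I$ and $\Sigma$ connected. By Lemmas \ref{lem:basic}(c) and \ref{lem:isometry}, $\Psi$ is an isometry which preserves $r$, and therefore also $\nabla r=\p_r$. Thus
\[
\Psi(r,\omega)=(r,\Theta\omega),\qquad\Psi_\#=\Id\otimes\Theta_\# .
\]
It follows that $(\Sigma,\Theta)$ is a link of $\V_0$. By Lemma \ref{lem:isometry} again, $\Theta$ is the restriction of an orthogonal map.

The space $\V_0'$ is spanned by pairs $(Y_1,Y_2)$ of spherical harmonics. By \eqref{eq:link} these satisfy $Y_1=Y_2\circ\Theta$ on $\Sigma$, and by analyticity on all of $\Sp$. So $\V_0'$ is a closed subspace of the graph of the unitary operator $\Theta_\#$ on $L^2(\Sp)$. As its first components are dense, it is the whole graph.

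Consequently, $(O,\Psi)$ is a link of $\V'$ as well as of $\V$. For $f,f'\in L^2(O)$, the elements $e^{-tL}(f,\Psi_\#f)$ and $(f',-\Psi_\#f')$ are therefore orthogonal. This is \eqref{eq:criterion}, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{The example}\label{sec:example}

We start from two surfaces with the same heat kernel on a product of disjoint sets. The existence of such pairs is due to Ylinen \cite{Y26}, and we claim no novelty for it. We include a direct construction in order to have the properties which we need at hand.

\begin{proof}[Proof of Proposition \ref{prop:example}]
\textit{Step 1: Two surfaces.}
Let $0\leq b\in C_c^\infty(-\frac1{100},\frac1{100})$ be such that $b''/(1+b)$ is not symmetric about any point. A sum of two well separated bumps on which the maxima of $|b''|/(1+b)$ differ has this property. With $\alpha=\frac1{10}$, we define on $\R/2\pi\mathbb Z$
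\[
C_\pm=\big\{\pm\alpha,\ \pi\mp\alpha,\ \tfrac\pi4,\ -\tfrac\pi4\big\},\qquad f_\pm(x)=1+\sum_{c\in C_\pm}b(x-c).
\]
Let $X_\pm$ be the two-torus with the metric $dx^2+f_\pm(x)^2d\theta^2$. The two metrics agree on the sets
\[
S=\{2\alpha<x<\pi-2\alpha\},\qquad S'=\{\pi+2\alpha<x<2\pi-2\alpha\}.
\]

\textit{Step 2: The resolvents agree on $S\times S'$.}
For $z>0$ and the Fourier mode $e^{ik\theta}$, the equation $(L+z)u=0$ becomes $(fu')'=(k^2/f+zf)u$. Its transfer matrices for $(u,fu')$ have determinant one. Let $D_t$ be the transfer matrix over a length $t$ for $f=1$. Define the matrix $Z$ by writing the transfer matrix over $[-t,t]$ for $f=1+b$ as $D_tZD_t$, $t\geq\frac1{100}$.

On $X_\pm$, the transfer matrices over $[-2\alpha,2\alpha]$, over $S$, over $[\pi-2\alpha,\pi+2\alpha]$ and over $S'$ are $T_\pm$, $Q$, $T_\mp$ and $Q'$, respectively, where
\[
T_\pm=D_{2\alpha\mp\alpha}ZD_{2\alpha\pm\alpha},\qquad Q=D_{t_1}ZD_{t_2},\qquad Q'=D_{t_2}ZD_{t_1},
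\]
with $t_1=\frac{3\pi}4-2\alpha$ and $t_2=\frac\pi4-2\alpha$.

Put $K=T_+-T_-$. By cyclicity of the trace, $\tr K=\tr(ZK)=\tr(D_tK)=0$. The adjugate of a traceless $2\times2$ matrix is its negative. Applied to $K$, $ZK$ and $D_tK$, this gives
\[
T_-^{-1}-T_+^{-1}=K,\qquad ZKZ=K,\qquad D_tKD_t=K .
\]
Hence $QKQ'=K$, and the matrix
\[
N=T_\mp^{-1}-QT_\pm Q'
\]
is the same for both signs.

Take $y$ in the $x$-interval of $S$ and $x$ in that of $S'$. Let $N_1$ be the transfer matrix from $y$ to $x$, and let $N_2$ be the one from $x$ to $y+2\pi$. The Cauchy data at $x$ of the periodic Green function with pole $y$ are obtained by applying
\[
N_1(\Id-N_2N_1)^{-1}=(N_1^{-1}-N_2)^{-1}
\]
to its jump at $y$. Moreover, $N_1^{-1}-N_2=Q_y^{-1}NQ_x^{-1}$, where $Q_y$ is the transfer matrix from $y$ to $\pi-2\alpha$ and $Q_x$ is the one from $\pi+2\alpha$ to $x$. None of these three factors depends on the sign. So the resolvent kernels of $X_+$ and $X_-$ agree on $S\times S'$, and hence so do the kernels of the eigenprojections $\Pi^\pm_\lambda$.

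\textit{Step 3: The exterior data agree.}
Let $Y$ be a flat torus of dimension $n-2$, and let $\Omega_Y,W_Y\subset Y$ be small balls with disjoint closures. We set
\[
M_\pm=X_\pm\times Y,\qquad\Omega=X_\pm\times\Omega_Y,\qquad W=S\times W_Y,\qquad W'=S'\times W_Y .
\]
On $\ran\Pi_\lambda^\pm\otimes L^2(Y)$, the exterior problem reduces to the one for $(\lambda-\Delta_Y)^s$ in $\Omega_Y$. If $B_\lambda$ denotes the Dirichlet-to-Neumann form of the latter, then
\[
\la\Lambda_s^\pm(f\otimes f_Y),h\otimes h_Y\ra=\sum_\lambda\la\Pi_\lambda^\pm f,h\ra\,B_\lambda(f_Y,h_Y).
\]
By Step 2 this does not depend on the sign. Such tensor products span dense subspaces, so $\Lambda_s^+=\Lambda_s^-$.

\textit{Step 4: The manifolds are not isometric.}
The scalar curvature of $M_\pm$ is $\varkappa_\pm(x)=-2f_\pm''/f_\pm$. An isometry preserves its gradient. At a point where $\varkappa_+'\neq0$, it therefore maps $\p_x$ to $\pm\p_x$, and so it maps a closed geodesic in the $x$-direction to another one. Hence $\varkappa_+(x)=\varkappa_-(c\pm x)$ for some constant $c$.

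A reflection is excluded by the choice of $b$. A translation would map $C_+$ to $C_-=-C_+$. This is impossible, because the four gaps $\frac\pi4\pm\alpha$, $\frac{3\pi}4\pm\alpha$ are distinct and occur in opposite cyclic orders in the two sets.
\end{proof}

\appendix

\section{Two known unique continuation results}

To keep the article self-contained, we recall the proofs of Lemmas \ref{lem:Tataru} and \ref{lem:moment}. Both results are known.

\begin{proof}[Proof of Lemma \ref{lem:Tataru}]
By finite speed of propagation, the span is contained in $L^2(E_r)$. Let $v\in L^2(E_r)$ be orthogonal to it. Then $u(t)=\cos(t\sqrt L)v$ solves $(\p_t^2+L)u=0$ and vanishes on $(-r,r)\times E$.

Tataru's theorem \cite{T95}, in its global form \cite{KKL01,HLOS18}, states that a smooth solution with this property vanishes on $\{|t|+d(x,E)<r\}$. It holds for smooth coefficients which do not depend on time. We apply it to mollifications of $u$ in time, which are smooth, and find that $v=u(0)$ vanishes on $E_r$. The last assertion follows by letting $r\to\infty$, since $M$ is connected.
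\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Fix $f\in C_c^\infty(O)$ and let $F(\tau)$ be the difference of the expressions in the conclusion for $j=1$ and $j=2$. Replacing $f$ by $L^mf\in C_c^\infty(O)$ turns $F$ into $(-1)^mF^{(m)}$.

The Davies--Gaffney estimate states that
\[
|\la v,e^{-\tau L}f\ra|\leq e^{-d^2/(4\tau)}\|v\|\|f\|
\]
if the supports of $v$ and $f$ have distance $d$. Hence $|F^{(m)}(\tau)|\leq C_me^{-c/\tau}$ for some $c>0$. By \eqref{eq:frac}, the hypothesis for $L^mf$ reads
\[
\int_0^\infty F^{(m)}(\tau)\,\tau^{-1-s}\,d\tau=0 .
\]
Integrating by parts and substituting $\sigma=1/\tau$, we obtain
\[
\int_0^\infty\sigma^m\,\sigma^{s-1}F(1/\sigma)\,d\sigma=0\qquad\text{for all }m\geq0 .
\]
The function $\sigma^{s-1}F(1/\sigma)\one_{(0,\infty)}$ is integrable and decays exponentially. So its Fourier transform is holomorphic in a strip around the real axis, and it vanishes to infinite order at the origin. Thus $F=0$.
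\end{proof}

\end{document}
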